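\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fqn}{\mathbb{F}_{q^{2n}}}
\newcommand{\fqt}{\mathbb{F}_{q^2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{The genera of all Galois subfields of the generalized Giulietti--Korchm\'aros function field in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every even $q$ and every odd $n\ge5$ we determine the complete list of genera of Galois subfields of the generalized Giulietti--Korchm\'aros function field $\mathcal C_n/\fqn$. Such a list was known for odd $q$. For $n=1$ our result settles the last open case for the Hermitian function field in characteristic two. The main step is to find the exact maximal dimension of a subspace of $\fqt$ whose norms lie in a subspace of $\F_q$ of given dimension.
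\end{abstract}

\noindent
AMS: 11G20, 14H37, 11T30, 05B35

\section{Introduction}

A function field of genus $g$ over $\fqt$ is maximal if it has $q^2+1+2gq$ rational places, the largest number that the Hasse--Weil bound allows. It is not known which genera occur. Maximality passes to subfields, and most known genera come from Galois subfields, that is, from fixed fields of groups of automorphisms of a few special function fields.

The first of these is the Hermitian function field $\mathcal H=\fqt(x,y)$, where $x^q+x=y^{q+1}$. Garcia, Stichtenoth and Xing \cite{GSX} computed the genus of the fixed field of any group that fixes a rational place of $\mathcal H$. Their formula depends on three numerical invariants of the group, so a list of genera requires knowing which triples of invariants occur. Bassa, Ma, Xing and Yeo \cite{bassa} translated this into a question about vector spaces and answered it for odd $q$. For even $q$ there are partial results in \cite{GSX,AQ,bassa}. The other subgroups of the automorphism group have since been dealt with for even $q$ and for $q\equiv1\pmod 4$, see \cite{DVMZ,MZ1,MZ2}. In \cite{DVMZ,MZ2}, groups fixing a rational place are recorded as the one open case in characteristic two.

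Giulietti and Korchm\'aros \cite{GK} found a maximal function field over $\F_{q^6}$, which was placed in a family in \cite{GGS}. For odd $n$, the generalized Giulietti--Korchm\'aros (GGK) function field is $\mathcal C_n=\fqn(x,y,z)$, where
$$x^q+x=y^{q+1},\qquad z^m=y^{q^2}-y,\qquad m=\frac{q^n+1}{q+1}.$$
It is maximal over $\fqn$, and $\mathcal C_1=\mathcal H$. For $n\ge5$ all its automorphisms fix the pole $Q_\infty$ of $z$, by \cite{auto1,auto2}. Anbar, Bassa and Beelen \cite{ABB} described the groups fixing $Q_\infty$ in terms of one cyclic group and two vector spaces, and expressed the genus of the fixed field through the three cardinalities. As they point out, the cardinalities that can occur were only partly known for even $q$. Recently Ma and Wang \cite{MW1,MW2} gave equations for the fixed field in $\mathcal H$ of any given group. This does not decide which invariants occur.

In this paper we find all possible cardinalities for every even $q$ (Theorem \ref{thm:main}). This gives the complete list of genera of Galois subfields of $\mathcal C_n$ for $n\ge5$ (Theorem \ref{thm:genera}), and it completes the list for $\mathcal H$ in characteristic two. For $n=3$, as in \cite{ABB}, we treat only the groups that fix $Q_\infty$.

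The underlying question is how large a subspace $V\subset\fqt$ can be if the norms $b^{q+1}$, $b\in V$, span a space of dimension at most $w$. The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} concerns the span of all products $b_1b_2^q$, which can be much larger than the span of the norms. We prove an inequality of Kneser type for the norms themselves, and then determine the dimensions for which equality can hold. For this we use matroid connectivity, in particular a theorem of Tutte. The answer (Theorem \ref{thm:norm}) depends on the way the polynomials $T^s+1$ factor over $\F_2$.

\section{Results about the GGK function field}\label{sec:known}

From now on $q$ is even and $n\ge1$ is odd. We follow the notation of \cite{ABB}. The stabilizer $B(Q_\infty)$ of $Q_\infty$ in $\mathrm{Aut}(\mathcal C_n)$ consists of the automorphisms
$$[a,b,c,d]:\quad x\mapsto a^{q+1}x+ab^qy+c,\quad y\mapsto ay+b,\quad z\mapsto dz,$$
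where $a\in\fqt^*$, $b,c\in\fqt$ and $d\in\fqn$ satisfy $c^q+c=b^{q+1}$ and $d^m=a$. For a subgroup $G\le B(Q_\infty)$ put
$$G_0=\{d \mid [a,b,c,d]\in G\},\quad G_2=\{b \mid [1,b,c,d]\in G\},\quad G_3=\{c \mid [1,0,c,d]\in G\},$$
and $G_1=G_0^m$. Write $g_0=\#G_0$ and $g_1=\#G_1=g_0/\gcd(g_0,m)$. We need two results from \cite{ABB}, the first of which we state for even $q$ only. For $n=1$ they go back to \cite{bassa} and \cite{GSX} respectively.

\begin{theorem}[{\cite[Theorem 3.6]{ABB}}]\label{thm:ABB}
Up to conjugation, the triples $(G_0,G_2,G_3)$ arising from subgroups of $B(Q_\infty)$ are exactly those with the following properties.
\begin{enumerate}
\item[(i)] $G_0$ is a subgroup of $\fqn^*$ of order dividing $m(q^2-1)$.
\item[(ii)] $G_2$ is an $\F_2(G_1)$-subspace of $\fqt$.
\item[(iii)] $G_3$ is an $\F_2(G_1^{q+1})$-subspace of $\F_q$, and $b^{q+1}\in G_3$ for all $b\in G_2$.
\end{enumerate}
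\end{theorem}

\begin{theorem}[{\cite[Theorem 4.5]{ABB}}]\label{thm:ABBgenus}
Let $G\le B(Q_\infty)$, and put $g_2=\#G_2$, $g_3=\#G_3$, $\delta_1=\gcd(g_0,m)$ and $\delta_2=\gcd(g_0,q^n+1)$. The fixed field of $G$ has genus
\begin{equation}\label{eq:genus}
\frac{q^2(q^n+1)-q^3\delta_1-q(\delta_2-\delta_1)g_2+(\delta_2-m)g_2g_3-(q^n+1-m)g_3}{2g_0g_2g_3}.
\end{equation}
\end{theorem}

Our task is therefore to find the possible triples $(g_0,g_2,g_3)$. The conjugates of the norm $b\mapsto b\cdot b^q$ are products of two linear forms, and we begin by studying such products in general.

\section{Products of linear forms}

Let $\Omega$ be an algebraically closed field and $U$ a finite-dimensional vector space over $\Omega$. We regard the elements of $U$ as linear forms on the dual space $U^*$, and multiply them in the polynomial ring $\mathrm{Sym}(U)$.

A \emph{configuration} is a nonempty finite family of products $f_i=\ell_i\ell_i'$, $i\in E$, where the factors $\ell_i,\ell_i'\in U$ are nonzero and together span $U$. For $I\subset E$ put
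$$U_I=\langle \ell_i,\ell_i' \mid i\in I\rangle,\quad S_I=\langle f_i\mid i\in I\rangle,\quad r(I)=\dim U_I,\quad \rho(I)=\dim S_I .$$
A nonempty subset $I$ is itself a configuration, in the space $U_I$. If a nonzero product of two linear forms lies in $S_I$, then both factors lie in $U_I$.

Linear dependence among the $f_i$ defines a matroid $M$ on $E$ with rank function $\rho$. We refer to \cite{Oxley} for matroids, and apply matroid terms to configurations. The function
$$\lambda(I)=\dim(S_I\cap S_{E\setminus I})=\rho(I)+\rho(E\setminus I)-\rho(E)$$
is submodular and satisfies $\lambda(I)=\lambda(E\setminus I)$. The matroid is \emph{connected} if $\lambda(I)\ge1$ whenever $\emptyset\ne I\ne E$. Equivalently, any two distinct elements lie on a common circuit. It is \emph{$3$-connected} if in addition $\lambda(I)\ge2$ whenever $I$ and $E\setminus I$ both have at least two elements. We use two facts about a $3$-connected matroid $M$ with at least four elements.
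\begin{enumerate}
\item[(M1)] $M$ has no parallel elements, and the deletion $M\backslash j$ and the contraction $M/j$ are connected for every $j$.
\item[(M2)] If $M$ has rank at least $3$, then for some $j$ either $M\backslash j$ or the simplification of $M/j$ is $3$-connected.
\end{enumerate}
Both can be found in \cite[Chapter 8]{Oxley}, the second in the following form. By Tutte's theorem \cite{Tutte}, some $M\backslash j$ or $M/j$ is $3$-connected unless $M$ is a wheel or a whirl. In a wheel or a whirl, any element $j$ of the rim satisfies (M2).

Let $\emptyset\neq I\subsetneq E$. An \emph{ear} of $I$ is a nonempty set $J=C\setminus I$, where $C$ is a circuit meeting $I$, such that $\rho(I\cup J)=\rho(I)+\#J-1$. If $\sum_{i\in C}c_if_i=0$ is the relation on $C$, we put $f_J=\sum_{j\in J}c_jf_j$. Since $J$ is a proper subset of $C$, this is a nonzero element of $S_I\cap S_J$.

\begin{lemma}\label{lem:ear}
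If $J$ is an ear of $I$, then $r(I\cup J)-r(I)\le\#J-1$. If equality holds, then $f_J$ is a product of two linear forms.
\end{lemma}
\begin{proof}
Equip $\Omega^{2\#J}$ with the quadratic form $\sum_{j\in J}c_jX_jX_j'$, whose polar form is nondegenerate. Its pull-back under the map $U^*\to\Omega^{2\#J}$ with coordinates $(\ell_j,\ell_j')_{j\in J}$ is $f_J$. Let $Y$ be the image of this map, and let $Y_0\subset Y$ be the image of the annihilator of $U_I$. Then $\dim Y_0=r(I\cup J)-r(I)$.

Since $f_J\in S_I$, we have $f_J(\xi+\xi_0)=f_J(\xi)$ for all $\xi\in U^*$ and all $\xi_0$ annihilating $U_I$. Hence $Y\subset Y_0^\perp$, and $f_J$ is the pull-back of a quadratic form on $Y/Y_0$. This space has dimension at most $2(\#J-\dim Y_0)$, and it is nonzero because $f_J\ne0$. This proves the inequality. In case of equality $f_J$ is a form in at most two variables, so it factors.
\end{proof}

\begin{proposition}\label{prop:kneser}
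In a connected configuration, $r(E)-\rho(E)\le r(I)-\rho(I)$ for every nonempty $I\subset E$. In particular $r(E)\le\rho(E)+1$.
\end{proposition}
\begin{proof}
We first show that every nonempty $I\ne E$ has an ear. Extend a basis $\Lambda_I$ of $I$ to a basis $\Lambda$ of $E$. Since $\lambda(I)\ge1$, there is a $j\notin I$ such that $f_j\notin S_{\Lambda\setminus\Lambda_I}$. Then $j\notin\Lambda$, and the circuit $C\subset\Lambda\cup\{j\}$ meets $I$. The set $C\setminus I$ consists of $j$ and elements of $\Lambda\setminus\Lambda_I$, so it is an ear.

By Lemma \ref{lem:ear}, adding an ear does not increase $r-\rho$. We add ears until $E$ is reached. For the last statement take $\#I=1$.
\end{proof}

\begin{definition}
A configuration is \emph{critical} if it is connected and $r(E)=\rho(E)+1$. It is \emph{split} if $U=U'\oplus U''$ in such a way that every $f_i$ has one factor in $U'$ and the other in $U''$. It is \emph{of finite type} if the $f_i$ have only finitely many common zeros in the projective space $\mathbb P(U^*)$.
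\end{definition}

For split configurations, the inequality $r(E)\le\rho(E)+1$ is the Kneser theorem for codes of Mirandola and Z\'emor \cite[Theorem 3.3]{MiZe}. Being of finite type depends only on the space $S_E$. The same is true of being split, because a nonzero product of two linear forms in the span of $U'U''$ has one factor in $U'$ and one in $U''$.

\begin{lemma}\label{lem:critical}
In a critical configuration the following hold.
\begin{enumerate}
\item[(i)] $r(I)\ge\rho(I)+1$ for every nonempty $I$. In particular, $\ell_i$ and $\ell_i'$ are independent, and every connected subset is critical.
\item[(ii)] Adjoining nonzero products of two linear forms that lie in $S_E$ gives a critical configuration.
\item[(iii)] If $I$ is connected and $J$ is an ear of $I$, then $f_J$ is a product of two linear forms.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Proposition \ref{prop:kneser}. In (ii), the spaces $U$ and $S_E$ do not change, and the matroid stays connected. In (iii), part (i) gives $r(I\cup J)-r(I)\ge\rho(I\cup J)-\rho(I)=\#J-1$, so Lemma \ref{lem:ear} applies.
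\end{proof}

Let $C$ be a circuit. A vector $\varepsilon\in\F_2^C$ selects one factor of each $f_i$, $i\in C$, namely $\ell_i$ if $\varepsilon_i=0$ and $\ell_i'$ if $\varepsilon_i=1$. Let $\kappa_C(\varepsilon)$ be $\#C$ minus the dimension of the span of the selected factors.

\begin{lemma}\label{lem:parity}
In a critical configuration, changing one coordinate of $\varepsilon$ changes the parity of $\kappa_C(\varepsilon)$.
\end{lemma}
\begin{proof}
Let $\sum_{i\in C}c_if_i=0$ be the relation on $C$. By Lemma \ref{lem:critical}(i) we have $r(C)=\#C$. So the image $Y$ of $U^*$ under $(\ell_i,\ell_i')_{i\in C}$ is a maximal totally singular subspace for the hyperbolic form $\sum_{i\in C}c_iX_iX_i'$. The subspace $Y_\varepsilon$ on which the selected coordinates vanish is another one, and $\kappa_C(\varepsilon)=\dim(Y\cap Y_\varepsilon)$.

In every characteristic, the maximal totally singular subspaces of a hyperbolic form fall into two families, and two of them are in the same family exactly when their intersection has even codimension in each \cite[Chapter 11]{Taylor}. Changing one coordinate of $\varepsilon$ moves $Y_\varepsilon$ to the other family.
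\end{proof}

\begin{theorem}\label{thm:dichotomy}
A $3$-connected critical configuration is split or of finite type.
\end{theorem}
\begin{proof}
We use induction on $\#E$. If all $f_i$ have a common factor $\ell$, then their other factors span a space $U''$ of dimension $\rho(E)$. Hence $U=\Omega\ell\oplus U''$ and the configuration is split. This includes the case $\rho(E)=1$. Assume from now on that there is no common factor. If $\rho(E)=2$, then $S_E$ is a pencil of plane conics without a fixed line, so the configuration is of finite type. We may thus assume $\rho(E)\ge3$, and then $\#E\ge4$.

We claim that for every nonzero $\ell\in U$ the space $\Phi=S_E\cap\ell U$ has dimension at most one. Suppose that $\dim\Phi\ge2$. The reductions modulo $\ell$ of those $f_i$ that are not in $\Phi$ form a configuration. Let $D\subset E$ be one of its connected components, and put $t=\dim(S_D\cap\Phi)$. The reduced configuration on $D$ has rank $\rho(D)-t$, and its factors span a space of dimension at least $r(D)-1\ge\rho(D)$. Proposition \ref{prop:kneser} gives $t\le1$. Since $D$ is a component, $S_D\cap S_{E\setminus D}$ reduces to zero. Hence
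$$\lambda(D)\le t\le1.$$
As $t<\dim\Phi$, we have $S_D\ne S_E$. Removing a single element from $E$ does not change the span, so $\#(E\setminus D)\ge2$. By $3$-connectedness $\#D=1$. But then $t=0$ and $\lambda(D)=0$, which is impossible. This proves the claim.

Choose $j$ as in (M2). If $M\backslash j$ is $3$-connected, we are done by induction, because $S_{E\setminus\{j\}}=S_E$. Otherwise the simplification of $M/j$ is $3$-connected. Let $\ell$ be either factor of $f_j$. By the claim, $S_E\cap\ell U=\Omega f_j$. So the reductions modulo $\ell$ of the $f_i$, $i\ne j$, form a configuration in $U/\Omega\ell$ with matroid $M/j$. It is critical. By induction, applied after removing parallel elements, it is split or of finite type. If it is of finite type for both factors $\ell$ of $f_j$, then the original configuration is of finite type.

Suppose then that the reduction modulo $\ell$ is split. We can write $U=U'\oplus U''\oplus\Omega\ell$ and
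$$f_i=(a_i+\alpha_i\ell)(b_i+\beta_i\ell),\qquad a_i\in U',\ b_i\in U'',\ \alpha_i,\beta_i\in\Omega\qquad(i\ne j).$$
Take two new variables $T_1,T_2$ and put $\tilde f_i=(a_i+\alpha_iT_1)(b_i+\beta_iT_2)$. The substitution $T_1=T_2=\ell$ is injective on
$$\langle U'U''\rangle\oplus U'T_2\oplus T_1U''\oplus\Omega T_1T_2 .$$
Therefore the $\tilde f_i$ have matroid $M\backslash j$, which is connected of rank $\rho(E)$. Let $\tilde U'$ be the span of the $a_i+\alpha_iT_1$ and $\tilde U''$ that of the $b_i+\beta_iT_2$. These two spaces are independent, so Proposition \ref{prop:kneser} gives
$$\dim\tilde U'+\dim\tilde U''\le\rho(E)+1=\dim U.$$
Their images under the substitution span $U_{E\setminus\{j\}}=U$. Hence $U$ is the direct sum of these images. So the configuration on $E\setminus\{j\}$ is split, and therefore so is the one on $E$.
\end{proof}

\section{Cyclic configurations}

We now add the symmetry that will come from the Frobenius map. Let $\sigma$ be a semilinear bijection of $U$, extended to a ring automorphism of $\mathrm{Sym}(U)$. A configuration is \emph{cyclic of length $e$} for $\sigma$ if $E=\Z/e\Z$ and, up to nonzero scalars,
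$$f_i=\ell_i\ell_{i+e},\qquad\text{where }\ \ell_j=\sigma^j(\ell_0)\ \text{ and }\ \ell_{2e}\in\Omega\ell_0 .$$
Thus translations of $E$ are automorphisms of the matroid, and $\sigma^e$ interchanges the two factors of each $f_i$ up to scalars. We will show that the rank of a critical cyclic configuration lies in the set $\cK(e)$ defined next.

\begin{definition}\label{def:K}
For $s\ge1$, let $\cD(s)$ be the set of integers $u$ with $1\le u\le s$ such that
\begin{enumerate}
\item[(a)] $s$ and $u$ are both odd, or
\item[(b)] $T^s+1$ has a divisor $h\in\F_2[T]$ of degree $s-u$ with $h(1)=1$.
\end{enumerate}
Put $\cK(1)=\{1\}$, and for $e>1$ put
$$\cK(e)=\{w_0+e_0(u-1)\mid e=e_0s,\ s>1,\ w_0\in\cK(e_0),\ u\in\cD(s)\}.$$
\end{definition}

Taking $e_0=1$ shows that $\cD(e)\subset\cK(e)$.

\begin{lemma}\label{lem:leaf}
Consider a cyclic configuration on $X=\Z/s\Z$ of rank $u$. Let $E=X$, or let $E=X\cup\{*\}$ with a further product $f_*=\ell_*\ell_*'\in S_X$ satisfying $\sigma(f_*)\in\Omega f_*$. Suppose that the configuration on $E$ is critical, and that it has rank one, is a circuit, or is $3$-connected. Then $u\in\cD(s)$. Moreover, if $*\in E$, then $\sigma$ interchanges $\Omega\ell_*$ and $\Omega\ell_*'$.
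\end{lemma}
\begin{proof}
We index $X$ by $0\le i<s$ and write $\ell_i'=\ell_{i+s}$. If $*\in E$, then $\sigma$ either fixes or interchanges the two distinct lines $\Omega\ell_*$ and $\Omega\ell_*'$. A critical configuration of rank one is split. By Theorem \ref{thm:dichotomy} there are therefore three cases.

\emph{Case 1: $E$ is a circuit.} Select the factors $\ell_0,\dots,\ell_{s-1}$, and also $\ell_*$ if $*\in E$. Applying $\sigma$ gives another selection with the same value of $\kappa_E$. On $X$ the two selections differ only at the index $0$. By Lemma \ref{lem:parity} they differ somewhere else too. So $*\in E$, and $\sigma$ interchanges the factors of $f_*$. Then $X$ is independent and $u=s$, which satisfies (b) with $h=1$.

\emph{Case 2: the configuration is split}, say $U=U'\oplus U''$. The unordered pair $\{U',U''\}$ is unique. To see this, let $U=R'\oplus R''$ be a second splitting, and let $I$ be the set of $i$ for which the factor of $f_i$ in $U'$ lies in $R'$. Then
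$$U_I\subset(U'\cap R')\oplus(U''\cap R''),\qquad U_{E\setminus I}\subset(U'\cap R'')\oplus(U''\cap R').$$
The four intersections are independent, so $\lambda(I)=0$ and $I\in\{\emptyset,E\}$. Each summand of a splitting is spanned by the factors it contains, and uniqueness follows.

Hence $\sigma$ permutes $U'$ and $U''$. Since $\ell_0$ and $\sigma^s(\ell_0)$ lie in different summands, $\sigma$ interchanges the summands and $s$ is odd. It follows that $u+1=2\dim U'$ is even, so (a) holds. If $*\in E$, then $f_*$ has one factor in each summand, so $\sigma$ interchanges them.

\emph{Case 3: the configuration is of finite type.} We identify the common zeros of the $f_i$ with the hyperplanes of $U$ that contain a factor of every $f_i$. They form a finite set $Z$, which is permuted by $\sigma$.

Let $\Lambda$ be any basis of the matroid, and select one factor of $f_i$ for each $i\in\Lambda$. Every hyperplane containing these $u$ forms belongs to $Z$. As $\dim U=u+1$ and $Z$ is finite, the forms are independent and span an element of $Z$. In particular, $\kappa_C$ takes only the values $0$ and $1$, for every circuit $C$. Since $r(C)=\#C$, we also get the following for $P\in Z$:
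\begin{equation}\label{eq:corank}
\text{if $U_C\not\subset P$ and all factors selected by $\varepsilon$ lie in $P$, then $\kappa_C(\varepsilon)=1$.}
\end{equation}

No $P\in Z$ contains both factors of some $f_i$. Otherwise choose $j$ with $U_{\{j\}}\not\subset P$ and a circuit $C$ through $i$ and $j$. Then \eqref{eq:corank} applies to two selections that differ only at $i$, contrary to Lemma \ref{lem:parity}.

For $j\in\Z/2s\Z$, and for $j=*$ if $*\in E$, define $\varepsilon_j:Z\to\F_2$ by $\varepsilon_j(P)=0$ if $\ell_j\in P$ and $\varepsilon_j(P)=1$ otherwise. We have just shown that $\varepsilon_{j+s}=\varepsilon_j+1$ for $j\in\Z/2s\Z$. Let $\mathcal A$ be the $\F_2$-space spanned by all these functions. For a basis $\Lambda$, the map $(\varepsilon_i)_{i\in\Lambda}:Z\to\F_2^\Lambda$ is surjective. So the functions $1$ and $\varepsilon_i$, $i\in\Lambda$, are linearly independent. By \eqref{eq:corank} and Lemma \ref{lem:parity}, the function $\sum_{i\in C}\varepsilon_i$ is constant for every circuit $C$. Applying this to the fundamental circuits of $\Lambda$, we see that $1$ and the $\varepsilon_i$, $i\in\Lambda$, form a basis of $\mathcal A$. In particular $\dim\mathcal A=u+1$.

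Let $T$ act on $\mathcal A$ by $(T\varphi)(P)=\varphi(\sigma^{-1}P)$. Then $T\varepsilon_j=\varepsilon_{j+1}$ for $j\in\Z/2s\Z$, and $(T^s+1)\varepsilon_0=1$. We can take $\Lambda\subset X$, so $\varepsilon_0$ generates $\mathcal A$ as an $\F_2[T]$-module. Its annihilator is generated by a polynomial $\chi$ of degree $u+1$ that divides $(T+1)(T^s+1)$ but not $T^s+1$. Therefore $h=(T+1)(T^s+1)/\chi$ has degree $s-u$, satisfies $h(1)=1$, and divides $T^s+1$. So (b) holds.

Finally let $*\in E$. Since $*$ belongs to some basis, $\varepsilon_*$ is not constant. The $T$-invariant elements of a cyclic module form a space of dimension at most one, which in $\mathcal A$ is the space of constants. So $T\varepsilon_*\ne\varepsilon_*$, and $\sigma$ does not fix $\Omega\ell_*$.
\end{proof}

The next lemma splits off a piece to which Lemma \ref{lem:leaf} applies. The idea comes from the decomposition of a connected matroid into $2$-sums \cite{CE}, but we give a direct proof.

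\begin{lemma}\label{lem:block}
Consider a critical cyclic configuration on $E=\Z/e\Z$ that has rank greater than one and is neither a circuit nor $3$-connected. Then $E$ has a subgroup $X$ with $1<\#X<e$ such that
\begin{enumerate}
\item[(i)] $S_X\cap S_{E\setminus X}=\Omega f_*$, where $f_*$ is a nonzero product of two linear forms;
\item[(ii)] the configuration on $X\cup\{*\}$ has rank one, is a circuit, or is $3$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonempty subset of $E$ that is equal to or disjoint from each of its translates is a coset of a subgroup. So it suffices to find such a subset $X$ with the stated properties.

If $M$ has parallel elements, take a parallel class $X$ and $f_*=f_i$ with $i\in X$.

Suppose next that $M$ has two elements in series, that is, lying on the same circuits. Then all series classes have at least two elements, since they are translates of each other. As $M$ is not a circuit, there are proper connected subsets with at least two elements. Let $I$ be a maximal one and let $X$ be an ear of $I$. Then $I\cup X$ is connected, so $X=E\setminus I$. The set $X$ is independent and $\rho(E)=\rho(I)+\#X-1$, so $\lambda(X)=1$. Thus $S_X\cap S_I$ is spanned by $f_*=f_X$, which is a product by Lemma \ref{lem:critical}(iii). All coefficients in $f_X=\sum_{j\in X}c_jf_j$ are nonzero. Hence $X\cup\{*\}$ is a circuit, and every circuit of $M$ that meets $X$ contains $X$. Every element of $I$ lies on a circuit inside $I$. So $X$ is a series class, and it has the required properties.

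In the remaining case there are no parallel or series pairs, so $\lambda(I)=2$ whenever $\#I=2$. Choose $X$ of minimal cardinality subject to $\#X\ge2$, $\#(E\setminus X)\ge2$ and $\lambda(X)=1$. Then $3\le\#X\le e/2$. Suppose that a translate $X'\ne X$ meets $X$. Submodularity and symmetry give
$$\lambda(X\cap X')+\lambda(X\cup X')\le2,\qquad\lambda(X\setminus X')+\lambda(X'\setminus X)\le2 .$$
All four sets are nonempty and proper, so all four values are $1$. One of $X\cap X'$ and $X\setminus X'$ has at least two elements, which contradicts minimality. So $X$ is a coset.

Let $f_*$ span $S_X\cap S_{E\setminus X}$. For $I\subset X$ we have
$$S_I\cap S_{E\setminus I}=S_I\cap(S_{X\setminus I}+\Omega f_*).$$
So $\lambda(I)$ is the same in $M$ and in the matroid on $X\cup\{*\}$. By minimality of $X$, the latter matroid is $3$-connected. By (M1), $X$ is connected. If $J$ is an ear of $X$ in $E$, then $f_J$ is a nonzero multiple of $f_*$, and it is a product by Lemma \ref{lem:critical}(iii).
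\end{proof}

\begin{theorem}\label{thm:cyclic}
The rank of a critical cyclic configuration of length $e$ belongs to $\cK(e)$.
\end{theorem}
\begin{proof}
We use induction on $e$. If the configuration has rank one, is a circuit, or is $3$-connected, we apply Lemma \ref{lem:leaf} with $E=X$. Otherwise take $X$ and $f_*$ as in Lemma \ref{lem:block}, and put $s=\#X$, $e_0=e/s$ and $u=\rho(X)$. By Lemma \ref{lem:critical}(ii), the configuration stays critical when we adjoin the products
$$f_j^*=\sigma^j(f_*),\qquad 0\le j<e_0 .$$
So every connected subset of the enlarged configuration is critical. This applies to $X\cup\{*\}$. The configuration on $X$ is cyclic of length $s$ for $\sigma^{e_0}$, and $\sigma^{e_0}$ preserves $\Omega f_*$. By Lemma \ref{lem:leaf}, $u\in\cD(s)$ and $\sigma^{e_0}$ interchanges the factors of $f_*$. The latter means that the $f_j^*$ form a cyclic configuration of length $e_0$ for $\sigma$. Let $w_0$ be its rank.

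Suppose that $\sum_{0\le j<e_0}\eta_j=0$ with $\eta_j\in S_{X+j}$. Then
$$\eta_j\in S_{X+j}\cap S_{E\setminus(X+j)}=\Omega f_j^* .$$
So the kernel of the sum map $\bigoplus_jS_{X+j}\to S_E$ is the space of relations among the $f_j^*$. This has two consequences. First, $e_0u-\rho(E)=e_0-w_0$. Second, a partition of the $f_j^*$ into two nonempty parts with independent spans would give such a partition of $E$ into unions of cosets of $X$. Hence the configuration of the $f_j^*$ is connected, and therefore critical. By induction $w_0\in\cK(e_0)$, and $\rho(E)=w_0+e_0(u-1)\in\cK(e)$.
\end{proof}

\section{Subgroups of the automorphism group in characteristic two}

Let $k\subset F\subset L$ be finite fields of characteristic two with $[F:k]=e$ and $[L:F]=2$. Let $N:L\to F$ be the norm. We first show that every element of $\cK(e)$ is realized by a subspace of $L$. The first construction below is the familiar one by geometric progressions. The second uses subspaces that are closed under squaring.

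\begin{lemma}\label{lem:lift}
Let $F_0$ be a subfield of $F$ with $[F:F_0]=s$, let $L_0$ be its quadratic extension, with norm $N_0:L_0\to F_0$, and let $u\in\cD(s)$. There are $F_0$-subspaces $V_1\subset L$ and $W_1\subset F$ of dimensions $u+1$ and $u$, and surjective $F_0$-linear maps $\varphi:V_1\to L_0$ and $\theta:W_1\to F_0$, such that
$$N(V_1)\subset W_1\quad\text{and}\quad\theta\circ N=N_0\circ\varphi\ \text{ on }V_1 .$$
If $s$ and $u$ are odd, then $V_1$ can be chosen to be an $L_0$-subspace.
\end{lemma}
\begin{proof}
Suppose that $s$ and $u$ are odd, and write $F=F_0(t)$. Then $t$ has degree $s$ over $L_0$, and the conjugation of $L/F$ restricts to that of $L_0/F_0$. Put
$$V_1=\{P(t)\mid P\in L_0[T],\ \deg P\le(u-1)/2\},\qquad W_1=\{R(t)\mid R\in F_0[T],\ \deg R\le u-1\},$$
with $\varphi(P(t))=P(0)$ and $\theta(R(t))=R(0)$. These maps are well defined because $u\le s$. The assertions follow from $N(P(t))=(P\bar P)(t)$, where $\bar P$ has the conjugate coefficients.

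Now let $h$ be as in Definition \ref{def:K}(b), and let $\tau$ be the Frobenius automorphism of $F/F_0$. Put $W_1=h(\tau)F$. By the normal basis theorem this space has dimension $s-\deg h=u$ over $F_0$. It is closed under squaring, because $h\in\F_2[T]$. Let $\theta$ be the restriction of $\mathrm{Tr}_{F/F_0}$ to $W_1$. It is surjective, since $h(1)=1$ gives $\mathrm{Tr}_{F/F_0}\circ h(\tau)=\mathrm{Tr}_{F/F_0}$. So we can choose $\gamma\in W_1$ with
$$\mathrm{Tr}_{F/\F_2}(\gamma)=\mathrm{Tr}_{F_0/\F_2}(\theta(\gamma))=1 .$$
Then $L=F(\omega)$ and $L_0=F_0(\omega_0)$, where $\omega^2+\omega=\gamma$ and $\omega_0^2+\omega_0=\theta(\gamma)$. Put $V_1=W_1\oplus F_0\omega$ and $\varphi(a+b\omega)=\theta(a)+b\omega_0$. For $a\in W_1$ and $b\in F_0$ we have
$$N(a+b\omega)=a^2+ab+\gamma b^2\in W_1,$$
and $\theta$ maps this element to $\theta(a)^2+\theta(a)b+\theta(\gamma)b^2=N_0(\varphi(a+b\omega))$.
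\end{proof}

For $0\le w\le e$ we define
\begin{align*}
\nu_e(w)&=\max\bigl(\{w\}\cup\{d(u+1)\ :\ d\mid e,\ u\in\cK(e/d),\ du\le w\}\bigr),\\
\nu_e'(w)&=\max\bigl(\{0\}\cup\{d(u+1)\ :\ d\mid e,\ u\ge1\text{ odd},\ du\le w\}\bigr).
\end{align*}

\begin{theorem}\label{thm:norm}
Let $0\le w\le e$, and consider the $k$-subspaces $V\subset L$ for which the $k$-span of $N(V)$ has dimension at most $w$.
\begin{enumerate}
\item[(i)] The largest value of $\dim_kV$ is $\nu_e(w)$.
\item[(ii)] Let $e$ be odd and let $K$ be the quadratic extension of $k$. Among those $V$ that are $K$-subspaces, the largest value of $\dim_kV$ is $\nu_e'(w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with the upper bounds. Let $V\ne0$, let $W$ be the $k$-span of $N(V)$, and put $q_0=\#k$. Let $\Omega$ be an algebraic closure of $L$ and $U=\mathrm{Hom}_k(V,\Omega)$. Let $\sigma$ raise the values of a form to the power $q_0$. The forms $\ell_j(b)=b^{q_0^j}$, $0\le j<2e$, span $U$ by the independence of characters. So the products $f_i=\ell_i\ell_{i+e}$ form a cyclic configuration of length $e$ with $r(E)=\dim_kV$, and $f_i(b)=N(b)^{q_0^i}$ for $b\in V$.

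A quadratic form is determined by its values on the vectors of a basis and on their pairwise sums. Hence $\sum c_if_i=0$ if and only if the $k$-linear map $t\mapsto\sum c_it^{q_0^i}$ vanishes on $N(V)$, that is, on $W$. The maps $t\mapsto t^{q_0^i}$, $0\le i<e$, span $\mathrm{Hom}_k(W,\Omega)$. So $\rho(E)=\dim_kW\le w$.

The connected components of the matroid are permuted by translations, so they are the cosets of a subgroup $X$, say of index $d$. The configuration on $X$ is connected, and it is cyclic of length $e/d$ for $\sigma^d$. Using Proposition \ref{prop:kneser}, we get
\begin{equation}\label{eq:components}
d\rho(X)=\rho(E)\le w,\qquad\dim_kV\le d\,r(X),\qquad r(X)\le\rho(X)+1 .
\end{equation}
If $r(X)\le\rho(X)$, then $\dim_kV\le w$. Otherwise $X$ is critical, and $u=\rho(X)$ lies in $\cK(e/d)$ by Theorem \ref{thm:cyclic}. In both cases $\dim_kV\le\nu_e(w)$.

In (ii) the index $d$ is odd. So $\ell_{dj}$ is $K$-linear for even $j$ and conjugate-linear over $K$ for odd $j$. Thus $U_X$ is the direct sum of two subspaces interchanged by $\sigma^d$, and $u=r(X)-1$ is odd. Now \eqref{eq:components} gives $du\le w$ and $\dim_kV\le d(u+1)\le\nu_e'(w)$.

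We turn to existence. If $V\subset F$ has dimension $w$, then $N(V)=\{b^2\mid b\in V\}$ is a $k$-subspace of dimension $w$. Next we show by induction on $e$ that for $w\in\cK(e)$ there are $k$-subspaces $V$ and $W$ of dimensions $w+1$ and $w$ with $N(V)\subset W$. For $e=1$ take $V=L$ and $W=F$. For $e>1$ write $w=w_0+e_0(u-1)$ as in Definition \ref{def:K}, and let $[F_0:k]=e_0$. By induction there are $V_0\subset L_0$ and $W_0\subset F_0$ of dimensions $w_0+1$ and $w_0$ with $N_0(V_0)\subset W_0$. With the maps of Lemma \ref{lem:lift}, put
$$V=\varphi^{-1}(V_0),\qquad W=\theta^{-1}(W_0).$$
Then $N(V)\subset W$. Both kernels have dimension $e_0(u-1)$ over $k$, so the dimensions are as required.

Given $d\mid e$ and $u\in\cK(e/d)$, we apply this over the extension of $k$ of degree $d$. We obtain spaces of dimensions $d(u+1)$ and $du$ over $k$, which proves (i). For (ii), let $d\mid e$ and let $u$ be odd with $du\le w$. Take $V=V_1$ from Lemma \ref{lem:lift}, with $[F_0:k]=d$. This is a vector space over $L_0\supset K$, of dimension $d(u+1)$ over $k$, and its norms lie in a space of dimension $du$.
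\end{proof}

We can now replace the conditions of Theorem \ref{thm:ABB} by numerical ones. Given a divisor $g_0$ of $m(q^2-1)$, put $g_1=g_0/\gcd(g_0,m)$, let $\zeta\in\fqt^*$ have order $g_1$, and set
$$k=\F_2(\zeta)\cap\F_q,\qquad q_0=\#k,\qquad e=[\F_q:k],\qquad q_1=\#\F_2(\zeta^{q+1}).$$
These do not depend on the choice of $\zeta$.

\begin{theorem}\label{thm:main}
Let $q$ be even, let $n\ge1$ be odd, and let $g_0$ divide $m(q^2-1)$. A subgroup $G\le B(Q_\infty)$ with $\#G_0=g_0$, $\#G_2=g_2$ and $\#G_3=g_3$ exists if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $g_1\mid q-1$, and $(g_2,g_3)=(q_0^v,q_0^w)$ for integers $v,w$ with $0\le w\le e$ and $0\le v\le\nu_e(w)$.
\item[(ii)] $g_1\nmid q-1$, the number $g_3$ is a power of $q_1$ with $1\le g_3\le q$, and $g_2=q_0^v$ for an even integer $v$ with $0\le v\le\nu_e'(\lfloor\log_{q_0}g_3\rfloor)$.
\end{enumerate}
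\end{theorem}
\begin{proof}
We apply Theorem \ref{thm:ABB}, and take $F=\F_q$ and $L=\fqt$.

If $g_1\mid q-1$, then $\F_2(G_1)=k$ and $G_1^{q+1}=G_1^2=G_1$. So the condition is that $G_2\subset L$ and $G_3\subset F$ are $k$-subspaces with $N(G_2)\subset G_3$. It is preserved when $G_2$ is made smaller or $G_3$ is made larger. The result follows from Theorem \ref{thm:norm}(i).

If $g_1\nmid q-1$, then $K=\F_2(G_1)$ is not contained in $F$. So $[K:k]=2$ and $e$ is odd. Since $N(K)=k$, the additive group $W$ generated by the norms of a $K$-subspace $G_2$ is a vector space over $k$, and hence over its subfield $\F_{q_1}=\F_2(G_1^{q+1})$. An $\F_{q_1}$-subspace $G_3$ of cardinality $g_3$ with $W\subset G_3\subset F$ exists exactly when $g_3$ is a power of $q_1$ and $\#W\le g_3\le q$. Now apply Theorem \ref{thm:norm}(ii).
\end{proof}

\begin{remark}
The cases recorded as open in \cite{DVMZ,MZ2} all have $g_1\mid q-1$, so they fall under (i). Part (ii) is included to make the list complete. Many of the triples in (i) are already constructed in \cite{GSX,AQ,bassa}. What was missing is a condition that is both necessary and sufficient.
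\end{remark}

\section{Genus computation}

Theorems \ref{thm:main} and \ref{thm:ABBgenus}, together with the equality $\mathrm{Aut}(\mathcal C_n)=B(Q_\infty)$ for $n\ge5$ from \cite{auto1,auto2}, give the list of genera.

\begin{theorem}\label{thm:genera}
Let $q$ be even and $n\ge1$ odd. The genera of the fixed fields of the subgroups of $B(Q_\infty)$ are exactly the numbers \eqref{eq:genus}, where $g_0$ runs over the divisors of $m(q^2-1)$ and $(g_2,g_3)$ over the pairs in Theorem \ref{thm:main}. For $n\ge5$ these are the genera of all Galois subfields of $\mathcal C_n$.
\end{theorem}

Together with the results of \cite{ABB,bassa} for odd $q$, this determines the genera of the Galois subfields of $\mathcal C_n$ for every prime power $q$ and every odd $n\ge5$.

\begin{remark}
For $n=1$, the expression \eqref{eq:genus} becomes
$$\frac{(q-g_3)\bigl(q-(\gcd(g_0,q+1)-1)g_2\bigr)}{2g_0g_2g_3},$$
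and Theorem \ref{thm:genera} lists the genera for all groups that fix a rational place of $\mathcal H$. By \cite{DVMZ,MZ1} no other case remains for even $q$. So the genera of the Galois subfields of the Hermitian function field are now known for every even $q$.
\end{remark}

\begin{remark}
If $s$ is a power of $2$, then $T^s+1=(T+1)^s$ and $\cD(s)=\{s\}$. So if $e$ is a power of $2$, then $\cK(e)=\{e\}$ and $\nu_e(w)=w$ for $w<e$. In Theorem \ref{thm:main}(i) we then always have $g_2\le g_3$ or $g_3=q$.

If $e$ is an odd prime and $2$ has order $t$ modulo $e$, then $\cK(e)$ consists of the integers $u$ with $1\le u\le e$ that are odd or congruent to $1$ modulo $t$. For example, the divisor $T^3+T+1$ of $T^7+1$ gives $4\in\cK(7)$. For $q=2^7$ there is therefore a group with $(g_0,g_2,g_3)=(1,2^5,2^4)$. Its fixed field has genus $(4123m-4095)/2$, which is $14$ for $n=1$. For the same $q$ there is no group with $(g_2,g_3)=(2^3,2^2)$.
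\end{remark}

We always have $\nu_e(0)=0$ and $\nu_e(e)=2e$. The remaining values for small $e$ are listed below.
$$
{\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l}
e&\cK(e)&\nu_e(1),\dots,\nu_e(e-1)\\
\hline
2&2&1\\
3&1,3&2,2\\
4&4&1,2,3\\
5&1,3,5&2,2,4,4\\
6&2,4,6&1,4,4,5,5\\
7&1,3,4,5,7&2,2,4,5,6,6\\
8&8&1,2,3,4,5,6,7\\
9&1,3,5,7,9&2,2,6,6,6,6,8,8\\
10&2,6,8,10&1,4,4,4,5,8,8,9,9\\
11&1,3,5,7,9,11&2,2,4,4,6,6,8,8,10,10\\
12&4,6,8,10,12&1,2,3,8,8,8,8,10,10,11,11\\
13&1,3,5,7,9,11,13&2,2,4,4,6,6,8,8,10,10,12,12\\
14&2,5,6,8,10,11,12,14&1,4,4,4,6,8,8,10,10,12,12,13,13
\end{array}}
$$

\end{document}
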